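\documentclass[11pt,a4paper,oneside,DIV=12,headings=small,abstract=on]{scrartcl}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}
\DeclarePairedDelimiter{\abs}{|}{|}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\ran}{Ran}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\euler}{\mathrm{e}}
\newcommand{\drm}{\mathrm{d}}
\newcommand{\ess}{\sigma_{\mathrm{ess}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\equiset}{S_{\delta,Z}}
\newcommand{\half}{\RR^{d+1}_+}
\newtheorem{theorem}{Theorem}[section]
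\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Scale-free unique continuation from one integral identity, and lifting of spectral band edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short, self-contained proofs of two theorems of Naki\'c, T\"aufer, Tautenhahn and Veseli\'c. The main one is the scale-free unique continuation estimate for spectral subspaces of Schr\"odinger operators on bounded or unbounded rectangles. We obtain it, with the same dependence on all parameters, from a single Rellich--Pohozaev identity in a half-space. No interpolation inequality is needed. The other theorem bounds from below the lifting of eigenvalues in gaps and of edges of the essential spectrum. We deduce it by counting dimensions, without a minimax principle.
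\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns two results of Naki\'c, T\"aufer, Tautenhahn and Veseli\'c \cite{NTTV20}: a unique continuation estimate, and an operator-theoretic statement that converts it into information on spectra. Our aim is to simplify the proofs without weakening the results.

Let $\Gamma\subset\RR^d$ be a rectangle, possibly unbounded, and let $S_\delta\subset\Gamma$ contain a ball of radius $\delta$ in each unit cell of $\Gamma$. Let $H=-\Delta+V$ on $L^2(\Gamma)$ with $V$ bounded and real. The main theorem of \cite{NTTV20} says that every $\psi$ in the spectral subspace of $H$ up to energy $E\geq0$ satisfies
\begin{equation}\label{eq:intro}
 \norm{\psi}_{L^2(S_\delta)}^2\geq \delta^{N(1+\norm{V}_\infty^{2/3}+\sqrt E)}\norm{\psi}_{L^2(\Gamma)}^2 ,
 \qquad N=N(d).
\end{equation}
For cubes, such bounds had been proved for single eigenfunctions in \cite{RMV13}, for short energy intervals in \cite{Klein13}, and in the form \eqref{eq:intro} in \cite{NTTV18}.

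The proofs in \cite{NTTV18,NTTV20} follow Jerison and Lebeau \cite{JL99}. One regards $\psi$ as the normal derivative of a solution $\Psi$ of $\Delta\Psi=V\Psi$ in $d+1$ variables. A boundary Carleman estimate from \cite{LR95} transfers smallness from $S_\delta$ to thin caps above it. An interior Carleman estimate \cite{EV03,BK05,NRT19} then transfers it to unit scale. Each estimate is turned into an interpolation inequality by optimizing a parameter, and the two are chained using a covering by annuli. The later extensions \cite{DRST,ZZ} also work with two Carleman estimates.

In Section~\ref{sec:UCP} we replace all of this by one inequality, Proposition~\ref{prop:carleman}, which we prove from scratch. Its weight is a function of the quotient of the distances to the two points $(0,-\eps)$ and $(0,-1)$ below the half-space $\RR^d\times(0,\infty)$. Its boundary term is a positive multiple of
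\begin{equation}\label{eq:sign}
 \int_{\RR^d}(\abs{x}^2-\eps)\,w(x,0)^{-2\tau}\abs{\partial_t u(x,0)}^2\,\drm x ,
 \qquad \eps\leq 2w\leq 2 .
\end{equation}
For $\eps=\delta^2/2$ the integrand is positive outside the ball of radius $\delta$. So this one term compares $\psi$ on a whole cell with $\psi$ on the small ball, at a cost $\delta^{-O(\tau)}$. Summing over the cells gives \eqref{eq:intro}. Beyond calculus and basic Sobolev space theory, we use only the spectral theorem and interior $H^2$-regularity for the Laplacian.

Several ingredients are borrowed. The function $\Psi$ is that of \cite{JL99}, and the reflections and the summation over cells are as in \cite{RMV13,NTTV18,NTTV20}. Spectral inequalities were derived from one global Carleman estimate, with a boundary term of good sign off the observation set, in \cite{BHL10}, \cite{LRM16} and \cite[Appendix~A.6]{LL21}. These are the closest precedents for our strategy, but to our knowledge that route has not given the dependence on $\delta$ in \eqref{eq:intro}. Convexified logarithmic weights and the Rellich multiplier are used in \cite{EV03,BK05}. Kenig, Sj\"ostrand and Uhlmann \cite{KSU07} place the pole of a logarithmic weight outside the domain, so that only the part of the boundary visible from the pole has the bad sign. Our weight is a convexified M\"obius image of theirs. Such two-pole weights, and their relation to conformal Killing fields, appear in \cite{DKSU09}. What we add is the exact identity leading to \eqref{eq:sign}, which is uniform as the pole approaches the boundary, and the observation that it suffices for \eqref{eq:intro}.

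Section~\ref{sec:perturb} treats a self-adjoint operator $A$ and a bounded perturbation $B$ that is bounded below by $\kappa$ on a spectral subspace of $A+B$. In \cite{NTTV20} it is shown that eigenvalues in gaps and edges of the essential spectrum then rise by at least $\kappa$. That proof uses two variational principles, from \cite{LS16} and \cite{GLS99}, the latter adapted in an appendix by Seelmann (see also \cite{Seelmann}), and an iteration in the coupling constant. We use two elementary facts on the relative position of spectral subspaces instead. One of them is a consequence of the Davis--Kahan $\sin\Theta$ theorem \cite{DK70}, and we include the classical semigroup proof, cf.~\cite{BDM83}. The condition $\norm{QP}<1$ on two spectral projections that enters there is also the key hypothesis in Seelmann's appendix.

In Section~\ref{sec:application} we combine the two results and recover the lifting estimates of \cite{NTTV20} for Schr\"odinger operators.

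\section{Quantitative unique continuation principle}\label{sec:UCP}

\subsection{Notation and main result}

Let $d\in\NN$ and $G>0$. A product $\Gamma\subset\RR^d$ of open intervals, bounded or not, is \emph{$G$-admissible} if it contains the cube $\Lambda_G=(-G/2,G/2)^d$. As in \cite{NTTV20}, the position of this cube is normalized by a translation. A sequence $Z=(z_j)_{j\in(G\ZZ)^d}$ is \emph{$(G,\delta)$-equidistributed} if $B(z_j,\delta)\subset\Lambda_G+j$ for every $j$, where $B(z,\delta)$ is the open ball in $\RR^d$. We put
\[
 \equiset=\Gamma\cap\bigcup_{j}B(z_j,\delta).
\]
For real-valued $V\in L^\infty(\Gamma)$, let $H=-\Delta+V$ on $L^2(\Gamma)$ with Dirichlet or Neumann boundary conditions. We write $P_A(E)=\mathbf 1_{(-\infty,E]}(A)$ for a self-adjoint operator $A$, and $s_\pm=\max\{0,\pm s\}$ for $s\in\RR$.

\begin{theorem}[{\cite[Theorem~2.1]{NTTV20}}]\label{thm:main}
There is $N=N(d)>0$ with the following property. Let $\Gamma$ be $1$-admissible, $\delta\in(0,1/2)$, $Z$ a $(1,\delta)$-equidistributed sequence, $V\in L^\infty(\Gamma)$ real-valued, and $E\in\RR$. Then every $\psi\in\ran P_H(E)$ satisfies
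\[
 \norm{\psi}_{L^2(\equiset)}^2\geq\delta^{N(1+\norm{V}_\infty^{2/3}+\sqrt{E_+})}\norm{\psi}_{L^2(\Gamma)}^2 .
\]
\end{theorem}

\begin{corollary}\label{cor:scaling}
If instead $\Gamma$ is $G$-admissible, $\delta\in(0,G/2)$ and $Z$ is $(G,\delta)$-equidistributed, then for all $\psi\in\ran P_H(E)$ and $\lambda\in\RR$
\[
 \norm{\psi}_{L^2(\equiset)}^2\geq(\delta/G)^{N(1+G^{4/3}\norm{V-\lambda}_\infty^{2/3}+G\sqrt{(E-\lambda)_+})}\norm{\psi}_{L^2(\Gamma)}^2 .
\]
\end{corollary}

For the proof of Theorem~\ref{thm:main} we may assume $E\geq0$. We fix its data and set
\[
 m=1+\norm{V}_\infty^{2/3}+\sqrt E,\qquad \cQ=\{j\in\ZZ^d\colon\Lambda_1+j\subset\Gamma\}.
\]
In each coordinate, a point of $\Gamma$ is at distance less than $3/2$ from a suitable $j\in\cQ$. Hence the balls $B(z_j,2\sqrt d)$, $j\in\cQ$, cover $\Gamma$. The balls $B(z_j,\delta)$, $j\in\cQ$, are disjoint subsets of $\equiset$.

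\subsection{Ghost dimension and reflections}

Define
\[
 \Psi(\cdot,t)=s_t(H)\psi,\qquad
 s_t(\lambda)=\frac{\sinh(t\sqrt\lambda)}{\sqrt\lambda}=\sum_{k=0}^\infty\frac{\lambda^kt^{2k+1}}{(2k+1)!}.
\]
The reflections in the faces of $\Gamma$ generate a group whose images of $\Gamma$ tile $\RR^d$. We extend $V$ to $\RR^d$ by even reflections. We extend $\psi$ and $\Psi(\cdot,t)$ by odd reflections in the Dirichlet case and by even reflections in the Neumann case. The extensions keep their names.

\begin{lemma}\label{lem:ghost}
\begin{enumerate}[(i)]
\item We have $\Psi\in H^2_{\mathrm{loc}}(\RR^{d+1})$, $\Delta\Psi=V\Psi$, $\Psi(\cdot,0)=0$ and $\partial_t\Psi(\cdot,0)=\psi$.
\item For every $T\in\NN$,
\[
 \sum_{j\in\cQ}\norm{\Psi}_{H^1(B(z_j,T)\times(0,T))}^2\leq2T^3(2T+1)^{2d}\,\euler^{(2T+2)m}\norm{\psi}_{L^2(\Gamma)}^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $H$ is bounded on $\ran P_H(E)$, the map $t\mapsto\Psi(\cdot,t)$ is smooth with values in the domain $\cD(H)$. It has the stated initial values and solves $\partial_t^2\Psi=H\Psi$.

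It remains to recall that the extension $f\mapsto\tilde f$ commutes with $\Delta$ and maps $\cD(H)$ continuously into $H^2_{\mathrm{loc}}(\RR^d)$. We have $\tilde f\in H^1_{\mathrm{loc}}$ because the traces on adjacent tiles agree. For $\varphi\in C_c^\infty(\RR^d)$ let $\varphi^\flat=\sum_g\pm\,\varphi\circ g|_\Gamma$, where $g$ runs over the group and the signs are those of the extension. Then $\varphi^\flat$ lies in the form domain of $H$, so
\[
 \int_{\RR^d}\nabla\tilde f\cdot\nabla\varphi=\int_\Gamma\nabla f\cdot\nabla\varphi^\flat=-\int_\Gamma(\Delta f)\,\varphi^\flat=-\int_{\RR^d}\widetilde{\Delta f}\,\varphi .
\]
Interior regularity gives the claim.

(ii) For $\lambda\leq E$ and $0\leq t\leq T$ we have $\abs{\partial_ts_t(\lambda)}\leq\euler^{Tm}$ and $\abs{s_t(\lambda)}\leq T\euler^{Tm}$. Moreover, in $L^2(\Gamma)$,
\[
 \norm{\nabla_x\Psi(\cdot,t)}^2=\langle\Psi(\cdot,t),(H-V)\Psi(\cdot,t)\rangle\leq(E+\norm{V}_\infty)\norm{\Psi(\cdot,t)}^2 .
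\]
As $1+E+\norm V_\infty\leq m^2\leq\euler^{2m}$, we get $\norm{\Psi}_{H^1(\Gamma\times(0,T))}^2\leq2T^3\euler^{(2T+2)m}\norm{\psi}_{L^2(\Gamma)}^2$. Each point lies in at most $(2T+1)^d$ of the balls $B(z_j,T)$. Their union meets at most $(2T+1)^d$ tiles, because all sides of $\Gamma$ have length at least one.
\end{proof}

\subsection{A Carleman estimate with two poles}

Let $0<\eps<1$ and $e=(0,\dots,0,1)\in\RR^{d+1}$. For $X=(x,t)$ in the closure of $\half=\RR^d\times(0,\infty)$ put
\[
 a=X+\eps e,\qquad b=X+e,\qquad r=\frac{\abs a}{\abs b},\qquad w=r\euler^{-r/2},\qquad
 K=\frac{\abs b^2a-\abs a^2b}{(1-\eps)^2}.
\]
These functions are smooth, and $\eps\leq r<1$. From $\abs{b-a}=1-\eps$ we obtain
\begin{equation}\label{eq:K1}
 \abs K=\frac{\abs a\abs b}{1-\eps},\qquad
 \frac{\nabla r}{r}=\frac{a}{\abs a^2}-\frac{b}{\abs b^2}=\frac{K}{\abs K^2},\qquad
 K(x,0)\cdot e=\frac{\eps-\abs x^2}{1-\eps}.
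\end{equation}
Next, $(1-\eps)^2\partial_iK_j=2(b_ia_j-a_ib_j)+(\abs b^2-\abs a^2)\delta_{ij}$. Thus $K$ is a conformal Killing field:
\begin{equation}\label{eq:K2}
 \partial_iK_j+\partial_jK_i=2h\,\delta_{ij},\qquad\text{where }h=\frac{\abs b^2-\abs a^2}{(1-\eps)^2}\text{ is affine.}
\end{equation}
In particular,
\begin{equation}\label{eq:K3}
 K\cdot\nabla r=r,\qquad \dv K=(d+1)h,\qquad K\cdot\nabla\abs K^2=2h\abs K^2 .
\end{equation}

\begin{proposition}\label{prop:carleman}
Let $\tau>0$, and let $u\in H^2(\half)$ have bounded support and satisfy $u(\cdot,0)=0$. Then
\[
 \int_{\{t=0\}}\frac{\abs x^2-\eps}{1-\eps}\,w^{-2\tau}\abs{\partial_tu}^2\,\drm x
 +\frac{\tau^2}{2}\int_{\half}\frac{r}{\abs K^2}\,w^{-2\tau}\abs u^2
 \leq\frac1{2\tau}\int_{\half}\abs K^2w^{-2\tau}\abs{\Delta u}^2 .
\]
\end{proposition}

\begin{proof}
We may take $u$ real. By odd reflection in $t$ and mollification we may also take it smooth. Put $v=w^{-\tau}u$, $f=w^{-\tau}\Delta u$ and $p=1-r/2\geq1/2$. By \eqref{eq:K1} and \eqref{eq:K3},
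\[
 \nabla\log w=\frac{pK}{\abs K^2},\qquad \Delta\log w=\frac{(d-1)hp-r/2}{\abs K^2}.
\]
Therefore
\begin{equation}\label{eq:conj}
 f=\Delta v+qv+\frac{2\tau p}{\abs K^2}Mv,\qquad
 Mv=K\cdot\nabla v+\frac{d-1}{2}hv,\qquad q=\frac{\tau^2p^2-\tau r/2}{\abs K^2}.
\end{equation}
We multiply \eqref{eq:conj} by $2Mv$. By \eqref{eq:K2} and $\Delta h=0$,
\begin{align*}
 2\Delta v\,(K\cdot\nabla v)&=\dv\bigl(2(K\cdot\nabla v)\nabla v-\abs{\nabla v}^2K\bigr)+(d-1)h\abs{\nabla v}^2,\\
 hv\,\Delta v&=\dv\bigl(hv\nabla v-\tfrac12v^2\nabla h\bigr)-h\abs{\nabla v}^2 .
\end{align*}
Hence $2\Delta v\,Mv$ is a divergence. On $\{t=0\}$, where $v=0$ and $\nabla v=(\partial_tv)e$, the corresponding vector field has $e$-component $(K\cdot e)(\partial_tv)^2$. By \eqref{eq:K3} we also have
\[
 2qv\,Mv-\dv(qv^2K)=-(K\cdot\nabla q+2hq)v^2=-\frac{K\cdot\nabla(\abs K^2q)}{\abs K^2}\,v^2=\frac{(\tau^2p+\tau/2)\,r}{\abs K^2}\,v^2 .
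\]
The outer normal is $-e$, so the divergence theorem and \eqref{eq:K1} give the identity
\[
 2\int_{\half}f\,Mv=\int_{\{t=0\}}\frac{\abs x^2-\eps}{1-\eps}(\partial_tv)^2\,\drm x
 +\int_{\half}\frac{(\tau^2p+\tau/2)\,r\,v^2+4\tau p\,(Mv)^2}{\abs K^2}.
\]
Now use $2fMv\leq\abs K^2f^2/(2\tau)+2\tau(Mv)^2/\abs K^2$ and $p\geq1/2$, and note that $\partial_tv=w^{-\tau}\partial_tu$ on $\{t=0\}$.
\end{proof}

\begin{remark}
The choice of $r$ has a geometric explanation. An inversion centered at $-e$ maps $\half$ onto a ball, and it turns $r$ into a multiple of the distance from a point just outside that ball. The cap visible from this point is the image of the disc $\{\abs x^2<\eps,\ t=0\}$.
\end{remark}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:scaling}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eps=\delta^2/2$, so that $\delta^3\leq\eps\leq1/8$, and let $R=24d$. The constants $C,C_1,C_2,C_3\geq1$ below depend only on $d$.

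\emph{Step 1: Size of the weight.} If $t=0$ and $\abs x\leq2\sqrt d$, then
\[
 1-r\geq\frac{1-r^2}{2}=\frac{1-\eps^2}{2(\abs x^2+1)}\geq\frac2R .
\]
If $\abs X\geq R$, then $1-r\leq\abs{b-a}/\abs b\leq1/R$. Let $w_0$ be the value of $r\euler^{-r/2}$ at $r=1-2/R$, so that $1/2\leq w_0\leq\euler^{-1/2}$. Since $\log r-r/2$ has derivative at least $1/2$ on $(0,1]$, we obtain
\begin{equation}\label{eq:weight}
 w\geq\eps w_0\ \text{ everywhere},\qquad
 w(x,0)\leq w_0\ \text{ if }\abs x\leq2\sqrt d,\qquad
 w\geq\euler^{1/(2R)}w_0\ \text{ if }\abs X\geq R .
\end{equation}
Moreover, if $\abs x\geq\delta$, then $\abs x^2\geq2\eps$ and so
\begin{equation}\label{eq:outside}
 3(\abs x^2-\eps)\geq\abs x^2+\eps\geq r(x,0)^2\geq w(x,0)^2 .
\end{equation}

\emph{Step 2: One cell.} Fix $\chi\in C_c^\infty(\{\abs X<2R\})$, depending only on $d$, with $0\leq\chi\leq1$ and $\chi=1$ for $\abs X\leq R$. Let $j\in\cQ$, and take $z_j$ as the origin of $\RR^d$. We apply Proposition~\ref{prop:carleman} to $u=\chi\Psi$. By Lemma~\ref{lem:ghost},
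\[
 \abs{\Delta u}^2\leq2\norm V_\infty^2\abs u^2+2\abs g^2,\qquad g=2\nabla\chi\cdot\nabla\Psi+\Psi\Delta\chi ,
\]
and $g$ is supported in $\{R\leq\abs X\leq2R\}$. For $\abs X\leq2R$ we have $\abs K=r\abs b^2/(1-\eps)\leq Cr$, hence $\abs K^2\leq C^4r/\abs K^2$. The term containing $V$ is therefore absorbed on the left as soon as $\tau^3\geq2C^4\norm V_\infty^2$. This holds for $\tau\geq C_1m$, which we assume from now on. Multiplying by $w_0^{2\tau}$ and using the last bound in \eqref{eq:weight} on the support of $g$, we get
\[
 \int_{\{t=0\}}(\abs x^2-\eps)\Bigl(\frac{w_0}{w}\Bigr)^{2\tau}\chi^2\,\abs\psi^2\,\drm x
 \leq C\euler^{-\tau/R}\norm\Psi_{H^1(B(z_j,2R)\times(0,2R))}^2 .
\]
By \eqref{eq:weight} and \eqref{eq:outside}, the factor in front of $\abs\psi^2$ is
\begin{itemize}
 \item at least $-\eps^{1-2\tau}$ for $\abs x<\delta$,
 \item at least $\frac13w_0^2(w_0/w)^{2\tau-2}\geq\frac1{12}$ for $\delta\leq\abs x\leq2\sqrt d$,
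 \item non-negative for $\abs x>2\sqrt d$.
\end{itemize}
Since $1+12\eps^{1-2\tau}\leq2\eps^{-2\tau}\leq2\delta^{-6\tau}$, it follows that
\begin{equation}\label{eq:cell}
 \norm\psi_{L^2(B(z_j,2\sqrt d))}^2\leq2\delta^{-6\tau}\norm\psi_{L^2(B(z_j,\delta))}^2
 +12C\euler^{-\tau/R}\norm\Psi_{H^1(B(z_j,2R)\times(0,2R))}^2 .
\end{equation}

\emph{Step 3: Summation.} We sum \eqref{eq:cell} over $j\in\cQ$ and use Lemma~\ref{lem:ghost}\,(ii) with $T=2R$:
\[
 \norm\psi_{L^2(\Gamma)}^2\leq2\delta^{-6\tau}\norm\psi_{L^2(\equiset)}^2+C_2\,\euler^{(4R+2)m-\tau/R}\norm\psi_{L^2(\Gamma)}^2 .
\]
Choose $\tau=C_3m$ with $C_3=\max\{C_1,R(4R+2+\log(2C_2))\}$. Then the last term is at most $\frac12\norm\psi_{L^2(\Gamma)}^2$. As $4\leq\delta^{-2\tau}$, we conclude that $\norm\psi_{L^2(\Gamma)}^2\leq\delta^{-8\tau}\norm\psi_{L^2(\equiset)}^2$. This is the assertion with $N=8C_3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:scaling}]
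Apply Theorem~\ref{thm:main} to $\psi(G\,\cdot)$ on $G^{-1}\Gamma$, with potential $G^2(V(G\,\cdot)-\lambda)$, energy $G^2(E-\lambda)$ and radius $\delta/G$.
\end{proof}

\section{Lifting of eigenvalues in gaps and of spectral edges}\label{sec:perturb}

In this section $A$ is a self-adjoint operator on a Hilbert space $\cH$, not necessarily semi-bounded. The operator $B$ is bounded and symmetric, and $D=A+B$. We assume that for some $E,\kappa\in\RR$
\begin{equation}\label{eq:pos}
 \langle x,Bx\rangle\geq\kappa\norm x^2\quad\text{for all }x\in\ran P_D(E).
\end{equation}
We write $\cN_A(I)=\dim\ran\mathbf 1_I(A)\in\NN_0\cup\{\infty\}$, with $(s,s']=\emptyset$ if $s'\leq s$.

\subsection{Counting dimensions}

Put $\cU_s=\ran P_D(s)$ and $\cW_s=\ran(1-P_A(s))$.

\begin{lemma}\label{lem:position}
\begin{enumerate}[(i)]
\item If $\lambda\leq E$ and $\mu>\lambda-\kappa$, then $\cU_\lambda\cap\cW_\mu=\{0\}$.
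\item If $\norm B<b-a$, then $\cU_b+\cW_a=\cH$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the spectral theorem, the curves $x_t,y_t$ below are continuous for $t\geq0$. For $t>0$ they are differentiable and lie in $\cD(A)=\cD(D)$.

(i) For $x\in\cU_\lambda\cap\cW_\mu$ let $x_t=\euler^{t(D-\lambda)}x$ and $y_t=\euler^{-t(A-\mu)}x$. Both have norm at most $\norm x$, so $\phi(t)=\re\langle x_t,y_t\rangle$ is maximal at $t=0$. But $\phi'(t)=\re\langle(B+\mu-\lambda)x_t,y_t\rangle$, so \eqref{eq:pos} gives $\phi'(0+)\geq(\kappa+\mu-\lambda)\norm x^2$. Hence $x=0$.

(ii) Let $P=P_A(a)$ and $Q=1-P_D(b)$. For unit vectors $x\in\ran P$ and $y\in\ran Q$ let $x_t=\euler^{t(A-a)}x$ and $y_t=\euler^{-t(D-a)}y$. Then $\norm{x_t}\leq1$, $\norm{y_t}\leq\euler^{-t(b-a)}$ and $\frac{\drm}{\drm t}\langle x_t,y_t\rangle=-\langle x_t,By_t\rangle$. Integration over $(0,\infty)$ gives $\abs{\langle x,y\rangle}\leq\norm B/(b-a)$. Thus $\norm{QP}<1$, and $1-QP=(1-Q)P+(1-P)$ is surjective.
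\end{proof}

\begin{proposition}\label{prop:count}
If $\norm B<b-a$, $\lambda\leq E$ and $\mu>\lambda-\kappa$, then
\[
 \cN_D((b,\lambda])\leq\cN_A((a,\mu])\qquad\text{and}\qquad\cN_A((\mu,a])\leq\cN_D((\lambda,b]).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:position}\,(ii) we can write each $x\in\cH$ as $x=u+y$, with $u\in\cU_b$ and $y\in\cW_a$ depending linearly on $x$.

For the first inequality we may assume $b<\lambda$. The map $x\mapsto\mathbf 1_{(a,\mu]}(A)y$ is injective on $\ran\mathbf 1_{(b,\lambda]}(D)$. Indeed, if the image vanishes, then $y=x-u\in\cW_\mu\cap\cU_\lambda=\{0\}$. So $x=u\in\cU_b$, which forces $x=0$.

For the second we may assume $\mu<a$. The map $x\mapsto\mathbf 1_{(\lambda,b]}(D)u$ is injective on $\ran\mathbf 1_{(\mu,a]}(A)$. If the image vanishes, then $u=x-y\in\cU_\lambda\cap\cW_\mu=\{0\}$. So $x=y\in\cW_a$, and again $x=0$.
\end{proof}

\subsection{Eigenvalues in gaps and below the essential spectrum}

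For $\gamma\in\RR$ and $k\in\NN\cup\{\infty\}$ let
\begin{align*}
 \lambda^\leftarrow_{k,\gamma}(A)&=\sup\{s<\gamma\colon\cN_A((s,\gamma])\geq k\},\\
 \lambda^\rightarrow_{k,\gamma}(A)&=\inf\{s>\gamma\colon\cN_A((\gamma,s])\geq k\},
\end{align*}
with $\sup\emptyset=-\infty$ and $\inf\emptyset=\infty$. If $\gamma$ lies in the resolvent set $\rho(A)$, these are the numbers studied in \cite{NTTV20}. Each is the $k$-th eigenvalue on the respective side of $\gamma$, or the nearest edge of $\ess(A)$ if that is reached first.

\begin{theorem}\label{thm:gaps}
Let $[\gamma-\norm B,\gamma]\subset\rho(A)$, $\gamma\leq E$ and $k\in\NN\cup\{\infty\}$. Then
\begin{enumerate}[(a)]
\item $\lambda^\leftarrow_{k,\gamma}(D)\geq\lambda^\leftarrow_{k,\gamma}(A)+\kappa$;
\item $\lambda^\rightarrow_{k,\gamma}(D)\geq\lambda^\rightarrow_{k,\gamma}(A)+\kappa$, provided that $\lambda^\rightarrow_{k,\gamma}(D)<E$.
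\end{enumerate}
\end{theorem}

\begin{proof}
Choose $a<\gamma-\norm B$ with $(a,\gamma]\subset\rho(A)$, and let $b=\gamma$. For $\lambda\leq E$ and $\mu>\lambda-\kappa$, Proposition~\ref{prop:count} becomes
\[
 \cN_D((\gamma,\lambda])\leq\cN_A((\gamma,\mu]),\qquad\cN_A((\mu,\gamma])\leq\cN_D((\lambda,\gamma]).
\]
For (a), let $\mu<\lambda^\leftarrow_{k,\gamma}(A)$ and $\lambda<\mu+\kappa$. The second inequality, used with $\min\{\lambda,\gamma\}$ in place of $\lambda$, shows that $\lambda<\gamma$ and $\lambda\leq\lambda^\leftarrow_{k,\gamma}(D)$. For (b), let $\lambda^\rightarrow_{k,\gamma}(D)<\lambda\leq E$ and $\mu>\lambda-\kappa$. The first inequality shows that $\lambda^\rightarrow_{k,\gamma}(A)\leq\mu$. In both cases the claim follows by letting $\lambda$ and $\mu$ tend to their extreme values.
\end{proof}

\begin{remark}
This contains Theorems~3.9, 3.11, 3.14 and 3.15\,(1) of \cite{NTTV20}. There $\gamma\in\rho(D)$, because either $\norm B$ is less than the distance from $\gamma$ to the spectrum of $A$, or $B\geq0$. (In the latter case use Proposition~\ref{prop:count} with $\kappa=0$ and $b<\gamma<\lambda<\mu$ close to $\gamma$.) If $A$ is bounded below, then (b) with $\gamma$ very negative is the estimate below the essential spectrum, \cite[Lemma~3.5]{NTTV20}.
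\end{remark}

\subsection{Edges of the essential spectrum}

\begin{theorem}\label{thm:ess}
\begin{enumerate}[(a)]
\item If $s\in\ess(A)$ and $s+\kappa\leq E$, then $\ess(D)$ meets $[s+\kappa,s+\norm B]$.
\item If $s\in\ess(D)$ and $s<E$, then $\ess(A)$ meets $[s-\norm B,s-\kappa]$.
\end{enumerate}
\end{theorem}

\begin{proof}
For small $\eta>0$, Proposition~\ref{prop:count} gives, in the two cases respectively,
\begin{align*}
 \infty=\cN_A((s-\eta,s+\eta])&\leq\cN_D((s+\kappa-2\eta,\,s+\norm B+2\eta]),\\
 \infty=\cN_D((s-\eta,s+\eta])&\leq\cN_A((s-\norm B-2\eta,\,s-\kappa+2\eta]).
\end{align*}
So the closure of the interval on the right meets the corresponding essential spectrum. Let $\eta\to0$.
\end{proof}

\begin{corollary}\label{cor:edges}
Let $(a,b)\cap\ess(A)=\emptyset$ and $0\leq\kappa\leq\norm B<b-a$.
\begin{enumerate}[(a)]
\item If $a\in\ess(A)$ and $E\geq b$, then $[a+\kappa,b)\cap\ess(D)\neq\emptyset$.
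\item If $E\geq b+\norm B$, then $[b,b+\kappa)\cap\ess(D)=\emptyset$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), take $s=a$ in Theorem~\ref{thm:ess}\,(a). For (b), note that $s\in[b,b+\kappa)$ implies $s<E$ and $[s-\norm B,s-\kappa]\subset(a,b)$, and use Theorem~\ref{thm:ess}\,(b).
\end{proof}

This contains Theorems~3.12 and 3.18 of \cite{NTTV20}. They assume $B\geq0$ and positivity on the spectral subspaces of all $A+tB$, $t\in[0,1]$, which implies both \eqref{eq:pos} and $\kappa\leq\norm B$.

\section{Lifting of spectra of Schr\"odinger operators}\label{sec:application}

Let $\Gamma$, $G$, $\delta$, $Z$ and $H$ be as in Corollary~\ref{cor:scaling}. Let $W\in L^\infty(\Gamma)$ satisfy $W\geq\vartheta\mathbf 1_{\equiset}$ with $\vartheta>0$, and put $\omega=\norm W_\infty$ and
\[
 \kappa(E,\ell)=\vartheta\sup_{\lambda\in\RR}\,(\delta/G)^{N(1+G^{4/3}(\norm{V-\lambda}_\infty+\ell)^{2/3}+G\sqrt{(E-\lambda)_+})}\in(0,\omega].
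\]
Corollary~\ref{cor:scaling}, applied to the potential $V+tW$, gives
\begin{equation}\label{eq:W}
 \langle\psi,W\psi\rangle\geq\kappa(E,\ell)\norm\psi^2\quad\text{for }\psi\in\ran P_{H+tW}(E)\text{ and }\abs t\omega\leq\ell .
\end{equation}
For $t=1$ this is \eqref{eq:pos}, and we recover \cite[Theorem~4.1]{NTTV20}:

\begin{theorem}
For every $E\in\RR$, Theorem~\ref{thm:gaps} and Corollary~\ref{cor:edges} apply with $A=H$, $B=W$ and $\kappa=\kappa(E,\omega)$.
\end{theorem}

We finish with the two-sided Lipschitz bound of \cite[Corollary~4.2]{NTTV20}.

\begin{corollary}
Let $a<b$ be points of $\ess(H)$ with $(a,b)\cap\ess(H)=\emptyset$. Put $t_0=(b-a)/\omega$, $\kappa=\kappa(2b-a,b-a)$, $\Sigma_t=\ess(H+tW)$ and
\[
 f_-(t)=\sup\bigl(\Sigma_t\cap(-\infty,b-t_-\omega)\bigr),\qquad
 f_+(t)=\inf\bigl(\Sigma_t\cap(a+t_+\omega,\infty)\bigr).
\]
Then $\kappa(t'-t)\leq f_\pm(t')-f_\pm(t)\leq\omega(t'-t)$ whenever $-t_0<t<t'<t_0$.
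\end{corollary}

\begin{proof}
Let $E=2b-a$ and $\eta=t'-t$. By \eqref{eq:W}, Theorem~\ref{thm:ess} applies to $A=H+tW$ and $B=\eta W$, with $\eta\kappa$ in place of $\kappa$. Taking one of the two parameters equal to zero, we see that for $\abs t<t_0$ the set $\Sigma_t$ avoids $I_t=(a+t_+\omega,b-t_-\omega)$ and meets both $[a-t_-\omega,a+t_+\omega]$ and $[b-t_-\omega,b+t_+\omega]$. So $f_\pm(t)$ are the endpoints of the gap of $\Sigma_t$ that contains $I_t$, and $f_+(t)\leq E-\abs{I_t}$.

By subdividing $[t,t']$ we may assume $4\eta\omega<\abs{I_t}$. The midpoint $\gamma$ of $I_t$ then lies in $I_{t'}$, and its distance from each of $f_\pm(t)$ and $f_\pm(t')$ exceeds $\eta\omega$. Apply Theorem~\ref{thm:ess}\,(a) to $s=f_\pm(t)$ and Theorem~\ref{thm:ess}\,(b) to $s=f_\pm(t')$. Each point obtained lies on the same side of $\gamma$ as $s$. Hence (a) gives $f_-(t')\geq f_-(t)+\eta\kappa$ and $f_+(t')\leq f_+(t)+\eta\omega$, while (b) gives $f_-(t)\geq f_-(t')-\eta\omega$ and $f_+(t)\leq f_+(t')-\eta\kappa$.
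\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BDM83} R.~Bhatia, C.~Davis, A.~McIntosh, Perturbation of spectral subspaces and solution of linear operator equations, \emph{Linear Algebra Appl.} 52/53 (1983), 45--67.
\bibitem{BK05} J.~Bourgain, C.~E.~Kenig, On localization in the continuous Anderson--Bernoulli model in higher dimension, \emph{Invent. Math.} 161 (2005), 389--426.
\bibitem{BHL10} F.~Boyer, F.~Hubert, J.~Le~Rousseau, Discrete Carleman estimates for elliptic operators and uniform controllability of semi-discretized parabolic equations, \emph{J. Math. Pures Appl.} 93 (2010), 240--276.
\bibitem{DK70} C.~Davis, W.~M.~Kahan, The rotation of eigenvectors by a perturbation.~III, \emph{SIAM J. Numer. Anal.} 7 (1970), 1--46.
\bibitem{DRST} A.~Dicke, C.~Rose, A.~Seelmann, M.~Tautenhahn, Quantitative unique continuation for spectral subspaces of Schr\"odinger operators with singular potentials, arXiv:2011.01801.
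\bibitem{DKSU09} D.~Dos Santos Ferreira, C.~E.~Kenig, M.~Salo, G.~Uhlmann, Limiting Carleman weights and anisotropic inverse problems, \emph{Invent. Math.} 178 (2009), 119--171.
\bibitem{EV03} L.~Escauriaza, S.~Vessella, Optimal three cylinder inequalities for solutions to parabolic equations with Lipschitz leading coefficients, \emph{Contemp. Math.} 333 (2003), 79--87.
\bibitem{GLS99} M.~Griesemer, R.~T.~Lewis, H.~Siedentop, A minimax principle for eigenvalues in spectral gaps: Dirac operators with Coulomb potentials, \emph{Doc. Math.} 4 (1999), 275--283.
\bibitem{JL99} D.~Jerison, G.~Lebeau, Nodal sets of sums of eigenfunctions, in \emph{Harmonic Analysis and Partial Differential Equations}, Univ. Chicago Press, 1999, 223--239.
\bibitem{KSU07} C.~E.~Kenig, J.~Sj\"ostrand, G.~Uhlmann, The Calder\'on problem with partial data, \emph{Ann. of Math.} 165 (2007), 567--591.
\bibitem{Klein13} A.~Klein, Unique continuation principle for spectral projections of Schr\"odinger operators and optimal Wegner estimates for non-ergodic random Schr\"odinger operators, \emph{Comm. Math. Phys.} 323 (2013), 1229--1246.
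\bibitem{LS16} M.~Langer, M.~Strauss, Triple variational principles for self-adjoint operator functions, \emph{J. Funct. Anal.} 270 (2016), 2019--2047.
\bibitem{LL21} C.~Laurent, M.~L\'eautaud, Observability of the heat equation, geometric constants in control theory, and a conjecture of Luc Miller, arXiv:1806.00969.
\bibitem{LR95} G.~Lebeau, L.~Robbiano, Contr\^ole exact de l'\'equation de la chaleur, \emph{Comm. Partial Differential Equations} 20 (1995), 335--356.
\bibitem{LRM16} J.~Le~Rousseau, I.~Moyano, Null-controllability of the Kolmogorov equation in the whole phase space, \emph{J. Differential Equations} 260 (2016), 3193--3233.
\bibitem{NRT19} I.~Naki\'c, C.~Rose, M.~Tautenhahn, A quantitative Carleman estimate for second-order elliptic operators, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 149 (2019), 915--938.
\bibitem{NTTV18} I.~Naki\'c, M.~T\"aufer, M.~Tautenhahn, I.~Veseli\'c, Scale-free unique continuation principle for spectral projectors, eigenvalue-lifting and Wegner estimates for random Schr\"odinger operators, \emph{Anal. PDE} 11 (2018), 1049--1081.
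\bibitem{NTTV20} I.~Naki\'c, M.~T\"aufer, M.~Tautenhahn, I.~Veseli\'c, Unique continuation and lifting of spectral band edges of Schr\"odinger operators on unbounded domains (with an appendix by A.~Seelmann), \emph{J. Spectr. Theory} 10 (2020), 843--885; arXiv:1804.07816.
\bibitem{RMV13} C.~Rojas-Molina, I.~Veseli\'c, Scale-free unique continuation estimates and applications to random Schr\"odinger operators, \emph{Comm. Math. Phys.} 320 (2013), 245--274.
\bibitem{Seelmann} A.~Seelmann, On a minimax principle in spectral gaps, arXiv:2008.02489.
\bibitem{ZZ} J.~Zhu, J.~Zhuge, Spectral inequality for Schr\"odinger equations with power growth potentials, arXiv:2301.12338.
\end{thebibliography}
\end{document}
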